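# The Froissart–Gribov correspondence in arbitrary rank: Jacobi series and holomorphic functions in a product of cut-planes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Bros and Viano related the continuation of a zonal function on the sphere to a cut-plane with the existence of a carlsonian interpolation of its Fourier coefficients. They asked whether this extends to other ordered symmetric spaces. We prove the extension for the root system $BC_n$, in every rank and with continuous multiplicities. When the cut does not touch the compact space, the correspondence is a bijection which preserves both the position of the cut and the order of growth. The principal interpolating function is the spherical Laplace transform of a twisted $n$-fold jump. On the sphere we also obtain an isomorphism of Hilbert spaces, with no loss of derivatives. An example on $SU(4)$ shows that a characterization by cut-domains cannot hold for all ordered symmetric spaces.

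## 1. INTRODUCTION AND STATEMENT OF THE RESULTS

A compact symmetric space and an ordered symmetric space may be real forms of one complex manifold. One then expects Fourier coefficients on the first to be values of a Laplace transform on the second. For power series this goes back to Le Roy [L], and for Legendre series to Froissart [F], Gribov [G], and Stein and Wainger [S,W].

Bros and Viano [B,V] treated the sphere $\mathbb S^{d-1}$ and the one-sheeted hyperboloid. Their "theorem F.G." concerns functions holomorphic in
$$D_\mu=\mathbb C\setminus[\cosh\mu,+\infty[$$
and of growth order $m$. The Gegenbauer coefficients of such a function are interpolated in the half-plane $\operatorname{Re}\ell>m$ by the Laplace transform of its jump, and there is a converse. The two parts use different function spaces and are not inverse to each other. For $d\ge3$ the direct part requires $m>-1$. The extension to higher rank is left there as a question.

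Several related results have appeared since.

- The spherical Laplace transform in higher rank was developed in [Fa,H,O], and for root systems in [O,P-1].
- Ramanujan's master theorem was extended to symmetric cones [D,G,R], to rank one [Be] and to root systems [O,P-2]. These theorems assume an interpolation and deduce a continuation. They do not characterize the functions obtained.
- Further criteria for continuation are given in [DM,V] for Legendre series and in [Mk] for multiple power series.
- The inversion formula of conformal field theory [C] is a Froissart–Gribov formula involving $BC_2$ functions [I,S].

We know of no earlier equivalence of the type of [B,V] for an irreducible symmetric space of higher rank.

**The setting.** Fix $n\ge1$, $\alpha,\beta\ge-\frac12$ and $k>0$, and put
$$\rho_j=\tfrac{\alpha+\beta+1}2+(n-j)k,\qquad \omega=\tfrac{\alpha-\beta-1}2,\qquad \gamma(z)=\frac{\Gamma(z+k)}{\Gamma(z)},\qquad \gamma^*(z)=\frac{\Gamma(z+1)}{\Gamma(z+1-k)}.$$
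Let $\varpi$ be the probability measure on $[-1,1]^n$ with density proportional to
$$\prod_j(1-x_j)^\alpha(1+x_j)^\beta\prod_{i<j}|x_i-x_j|^{2k}.$$
Let $P_\ell$ be its symmetric Jacobi polynomials, indexed by partitions $\ell_1\ge\dots\ge\ell_n\ge0$. For suitable parameters, the $P_\ell/P_\ell(\mathbf 1)$ are the spherical functions of the spheres, the Grassmannians and the irreducible compact Hermitian symmetric spaces. The ordered spaces with root system $C_n$, including those of Cayley type, have $\alpha=\beta$. The case of [B,V] is $n=1$, $\alpha=\beta=\frac{d-3}2$.

For a symmetric function $f$, and with $\lambda=\ell+\rho$, put
$$[f]_\ell=\int f\,\frac{P_\ell}{P_\ell(\mathbf 1)}\,d\varpi,\qquad \hat f_\ell=[f]_\ell\prod_{i<j}\gamma^*(\lambda_i+\lambda_j).$$

Write $x_j=\cosh t_j$ and $t=v+iu$. Let $v^+$ be the decreasing rearrangement of $(|v_j|)$. Let $d_\mu(t)$ be the least of $1$ and the distances from the $t_j$ to $\{z:\cosh z\notin D_\mu\}$. We use two kinds of spaces.

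i) $\mathcal O_{\mu,\sigma}$ consists of the symmetric holomorphic functions on $D_\mu^n$ which, for every $s>\sigma$, satisfy a bound
$$|f(\cosh t)|\le C\,d_\mu(t)^{-N}\exp\sum_j(s-\rho_j)v_j^+ .\tag{1.1}$$

ii) $\tilde{\mathcal O}^{\,r}_{\mu,\sigma}$ consists of the symmetric holomorphic functions on $\{\operatorname{Re}\lambda_j>\sigma\}\subset\mathbb C^r$ which, for every $s>\sigma$, satisfy a bound
$$|\tilde F(\lambda)|\le C(1+|\lambda|)^N e^{-\mu\sum\operatorname{Re}\lambda_j}\qquad(\operatorname{Re}\lambda_j\ge s).\tag{1.2}$$
For $r=0$ this space is $\mathbb C$. In both definitions $C$ and $N$ may depend on $s$.

Given $\ell$, let $r$ be the number of $j$ with $\lambda_j>\sigma$. We call $\lambda'=(\lambda_1,\dots,\lambda_r)$ the *head* and $\tau=(\lambda_{r+1},\dots,\lambda_n)$ the *tail* of $\ell$. There are finitely many tails, and for $\sigma<\rho_n$ only the empty one occurs. In rank one $\sigma=m+\rho_1$, and the non-empty tails are the uninterpolated degrees $\ell\le m$.

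**Theorem F.G. in rank $n$.** *Let $\mu>0$ and $\sigma\ge\max(0,\omega)$.*

*(I) For every $f\in\mathcal O_{\mu,\sigma}$ and every tail $\tau$ there is a unique $\tilde F_\tau\in\tilde{\mathcal O}^{\,r}_{\mu,\sigma}$ such that*
$$\hat f_\ell=\tilde F_\tau(\lambda')\quad\text{for all }\ell\text{ with tail }\tau.\tag{1.3}$$

*(II) Conversely, every family $(\tilde F_\tau)$ of such functions comes from exactly one $f\in\mathcal O_{\mu,\sigma}$.*

Theorems 1 and 2 prove the two parts with explicit formulae. In particular, for $f$ regular up to the cuts, $\tilde F_\emptyset$ is a spherical Laplace transform of the *twisted jump*, defined for $v_1>\dots>v_n$ by
$$\operatorname{Disc}f(v)=i^{-n}\sum_{\varepsilon\in\{\pm1\}^n}\Big(\prod_j\varepsilon_je^{-i\pi k(n-j)\varepsilon_j}\Big)f(\cosh v_1+i0\varepsilon_1,\dots,\cosh v_n+i0\varepsilon_n).\tag{1.4}$$

The method of [B,V] is integration over horocycles. We use instead the first-order system attached to the Cherednik operators (section 2). It yields functions of the second kind, and expresses each coefficient as an integral over a torus on which the head variables share one circle (section 3). Folding this circle around the cut gives (I). A multiple Sommerfeld–Watson formula, proved in the Appendix, gives (II).

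Section 4 also contains three complements.

*a) The case $\mu=0$, and convolutions.* Both implications survive at $\mu=0$, though not as a bijection (theorem 3). Convolution adds the parameters $\mu$ (corollary).

*b) The sharp theorem on the sphere.* In the 1993 text of [B,V], the direct part gives decay $|\lambda|^{-\lfloor (d-2)/2\rfloor}$, whereas the converse needs $|\lambda|^{\lceil (d-2)/2\rceil}\tilde F$ to be integrable. For $\mu>0$, theorem 4 gives an isomorphism with the single exponent $\frac{d-2}2$, for all non-integer $m>-\frac d2$.

*c) A limit to further extension.* No cut-domain characterizes the interpolation property for $SL(4,\mathbb C)/SU(2,2)$ (theorem 5).

We do not determine the best exponents $N$ in rank $n\ge2$, and we do not classify the remaining ordered spaces.

## 2. JACOBI POLYNOMIALS AND THE ASSOCIATED FIRST-ORDER SYSTEM

### 2.1 Notation and known facts

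Let $W$ be the group of signed permutations, $R=\{e_j;\ e_i\pm e_j,\ i<j\}$, and $s_a$ the reflection in $a\in R$. Put
$$\delta_a=\big(2\sinh\tfrac{a(t)}2\big)^{2k},\quad\kappa_a=k\qquad(a=e_i\pm e_j),$$
$$\delta_{e_j}=\big(2\sinh\tfrac{t_j}2\big)^{2\alpha+1}\big(2\cosh\tfrac{t_j}2\big)^{2\beta+1},\quad\kappa_{e_j}=\alpha+\beta+1 .$$
Then $\rho=\frac12\sum\kappa_aa$. Let $\delta=\prod\delta_a$ and $L=\delta^{-1}\sum_j\partial_j\delta\,\partial_j$. The Cherednik operators are
$$T_\zeta=\partial_\zeta+\tfrac12\sum_{a\in R}(\partial_\zeta\log\delta_a)(1-s_a)-\tfrac12\sum_{a\in R}\kappa_aa(\zeta)s_a .$$

A trigonometric polynomial means a finite combination of the $e^{\langle\nu,t\rangle}$, $\nu\in\mathbb Z^n$. As a function of $t$, $P_\ell$ is the $W$-invariant trigonometric polynomial which is an eigenfunction of $L$, has exponents in $\ell-\mathbb NR$, and has leading term $e^{\langle\ell,t\rangle}$. We write $f=\sum a_\ell P_\ell$, so that $a_\ell=[f]_\ell P_\ell(\mathbf 1)/\|P_\ell\|^2$. Here $\pm\mathbf 1$ denotes the point $x=\pm(1,\dots,1)$.

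The same objects exist for the subsystem $R^0=\{e_i-e_j:i<j\le r\}$, with group $S_r$, and carry a superscript $0$. Its polynomials are the Jack polynomials $J_\ell$, orthogonal for the weight $|\delta^0(iu)|$.

We use the following results of Heckman, Opdam and Cherednik ([H,S], [Op-1], [Op-2]; see also [N,P] for $\alpha<\beta$). The first three hold for both systems.

**(F1)** The $T_\zeta$ commute and preserve trigonometric polynomials. For an invariant polynomial $p$, the operator $p(T)$ commutes with $W$, and $p(T)P_\ell=p(\ell+\rho)P_\ell$. On invariant functions, $\sum T_{e_j}^2=L+|\rho|^2$.

**(F2)** There is a function $G_\lambda(t)$, entire in $\lambda$ and holomorphic near $t=0$, with $T_\zeta G_\lambda=\langle\lambda,\zeta\rangle G_\lambda$ and $G_\lambda(0)=1$. Its average $F_\lambda$ over $W$ is $W$-invariant in $\lambda$. It satisfies $F_{-\lambda}(t)=F_\lambda(-t)$ and $F_{\ell+\rho}=P_\ell/P_\ell(\mathbf 1)$.

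**(F3)** For generic $\lambda$, the equation $L\Phi=(\langle\lambda,\lambda\rangle-|\rho|^2)\Phi$ has a unique series solution $\Phi_\lambda=e^{\langle\lambda-\rho,t\rangle}(1+\cdots)$ in powers of the $e^{-a(t)}$. One has $F_\lambda=\sum_w c(w\lambda)\Phi_{w\lambda}$, where $c$ is Harish-Chandra's function.

**(F4)** If $\ell\in\mathbb Z^n$ and $\ell_1\ge\dots\ge\ell_r$, then $G^0_{-\ell-\rho^0}$ is a trigonometric polynomial.

**(F5)** Let $\doteq$ denote equality up to a non-zero factor depending only on the parameters and on the tail of $\ell$. Then
$$(-1)^{|\ell|}P_\ell(-\mathbf 1)\doteq\prod_{j\le r}\frac{4^{\lambda_j}\Gamma(\lambda_j+\rho_n)\Gamma(\lambda_j-\omega)}{\Gamma(2\lambda_j)}\prod_{i<j,\pm}\gamma(\lambda_i\pm\lambda_j),$$
$$\frac{P_\ell(\mathbf 1)}{\|P_\ell\|^2}\doteq\prod_{j\le r}\frac{4^{-\lambda_j}\Gamma(2\lambda_j+1)}{\Gamma(\lambda_j-\rho_n+1)\Gamma(\lambda_j-\omega)}\prod_{i<j,\pm}\gamma^*(\lambda_i\pm\lambda_j),$$
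$$\frac{J_\ell|_{t=0}}{\|J_\ell\|^2}\doteq\prod_{i<j\le r}\gamma^*(\lambda_i-\lambda_j).$$

In terms of the vector $\Psi=(G(w^{-1}t))_{w\in W}$, the equations $T_\zeta G=\langle\lambda,\zeta\rangle G$ become the Knizhnik–Zamolodchikov system
$$\partial_\zeta\Psi=\Big[\Lambda_\lambda(\zeta)-\tfrac12\sum_a(\partial_\zeta\log\delta_a)(1-s_a)+\tfrac12\sum_a\kappa_aa(\zeta)\varepsilon_as_a\Big]\Psi,\tag{2.1}$$
which is integrable by (F1). Here $(s_a\Psi)_w=\Psi_{s_aw}$. The matrices $\Lambda_\lambda(\zeta)$ and $\varepsilon_a$ are diagonal, with entries $\langle w\lambda,\zeta\rangle$ and the sign of the root $w^{-1}a$. For the standard Hermitian norm on $\mathbb C^W$,
$$0\le1-s_a\le2,\qquad \varepsilon_as_a\text{ is skew-adjoint}.\tag{2.2}$$

The bracket in (2.1) also equals
$$\Lambda_\lambda(\zeta)-\langle\rho,\zeta\rangle+Y(\zeta)+V(t,\zeta),\tag{2.3}$$
where
$$Y(\zeta)=\tfrac12\sum_a\kappa_aa(\zeta)(1+\varepsilon_a)s_a,\qquad V(t,\zeta)=-\tfrac12\sum_a\big(\partial_\zeta\log\delta_a-\kappa_aa(\zeta)\big)(1-s_a).$$
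The matrix $Y$ is strictly triangular, since $(Y\Psi)_w$ involves only components indexed by elements longer than $w$. The term of $V$ indexed by $a$ is a power series in $e^{-a(t)}$ without constant term.

### 2.2 A majorization in the complex domain

Let $\Psi_\lambda=(G_\lambda(w^{-1}t))_w$. The next proof refines the energy estimate of [Op-1, prop. 6.1] and [Ho,O], so as to retain the factor $e^{-\langle\rho,v^+\rangle}$ and to control the approach to the boundary.

**Proposition 1.** *$\Psi_\lambda$ is holomorphic for $\theta:=\max|u_j|<\pi$. For each $\eta>0$ there are $C,N_0$, independent of $\lambda$ and $t$, such that*
$$\|\Psi_\lambda(t)\|\le\frac C{(\pi-\theta)^{N_0}}\exp\Big(\max_w\langle w\operatorname{Re}\lambda,v\rangle-\langle\rho,v^+\rangle+\eta|v|+\theta\sum_j|\operatorname{Im}\lambda_j|\Big).\tag{2.4}$$
*The same holds for $R^0$, with $v^+$ the $S_r$-dominant rearrangement. In that case one may take $\theta=\max_{j\le r}|u_j|$ if $\lambda_{r+1},\dots,\lambda_n$ are real.*

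**Proof.** Along $s\mapsto st$, the coefficients of (2.1) are holomorphic in $t$ for $\theta<\pi$ and $0<s\le1$. This gives the continuation. By invariance and continuity we may assume $v$ strictly dominant.

Consider first $\Psi_\lambda(sv)$, and put $s_0=\min(1,1/|v|)$. Each $\delta_a(sv)$ is non-decreasing in $s$. So (2.2) gives
$$\tfrac d{ds}\log\|\Psi_\lambda(sv)\|\le\max_w\langle w\operatorname{Re}\lambda,v\rangle,$$
which we use on $]0,s_0]$.

On $[s_0,1]$ we use (2.3) and the norm with square $\sum q^{-2\,\mathrm{length}(w)}|\Psi_w|^2$. For $q$ small, $\|Y(v)\|\le\eta|v|/2$ in this norm. Moreover $\|V(sv,v)\|\le C_q/s$, because $y/(e^{sy}\pm1)\le1/s$ for $y>0$. Hence $V$ contributes at most a factor $(1+|v|)^{C_q}$. This proves (2.4) for $u=0$.

Now follow $v+isu$ for $0\le s\le1$. By (2.2),
$$\tfrac d{ds}\log\|\Psi_\lambda\|\le\theta\sum|\operatorname{Im}\lambda_j|+C+\sum_a\big(-\tfrac d{ds}\log|\delta_a|\big)_+ .$$
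We have $|\sinh(y+i\phi)|^2=\sinh^2y+\sin^2\phi$ and $|\cosh(y+i\phi)|^2=\sinh^2y+\cos^2\phi$. The total decrease of each $\log|\delta_a|$ is therefore at most $C\log\frac{2\pi}{\pi-\theta}$, and (2.4) follows.

For $R^0$, a variable $t_j$ with $j>r$ enters only through the factor $e^{\lambda_jt_j}$, which gives the last assertion. ∎

## 3. FUNCTIONS OF THE SECOND KIND AND INTEGRATION ON COMPLEX CYCLES

Fix $\sigma\ge0$ and a tail $\tau$ with $r\ge1$. In this section $\lambda=(\lambda',\tau)$, with $\lambda'\in\mathbb C^r$ and $\operatorname{Re}\lambda_j>\sigma$ for $j\le r$. Put
$$R^1=R\setminus R^0,\qquad \rho^1=\rho-\rho^0,\qquad \delta^1=\prod_{a\in R^1}\delta_a,\qquad \Omega=\{t:\ a(v)>0\text{ for }a\in R^1\}.$$
All four are $S_r$-invariant, and $e^{-2\langle\rho^1,t\rangle}\delta^1$ is holomorphic and $2\pi i\mathbb Z^n$-periodic in $\Omega$.

Let $\xi_j=n+1-\max(j,r)$. Then $a(\xi)=0$ on $R^0$ and $a(\xi)\ge1$ on $R^1$. Since $\operatorname{Re}\lambda$ is $S_r$-conjugate to a dominant vector,
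$$\operatorname{Re}\langle\lambda-w\lambda,\xi\rangle\ge0\qquad(w\in W).\tag{3.1}$$

### 3.1 The functions $Q_\lambda$

For generic $\lambda'$ put
$$Q_\lambda=\sum_{w\in S_r}c^0(-w\lambda)\,\Phi_{-w\lambda}.\tag{3.2}$$
Up to normalization, these are the $\Theta$-spherical functions of Pasquale and Ólafsson. For $r=n$ and the parameters of an ordered space of type $C_n$, they are its spherical functions, up to a factor depending on $\lambda$ (see [O,P-1]). We need a bound which is uniform in $\lambda$ and up to the boundary of $\Omega$.

**Proposition 2.** *$Q_\lambda(t)$ extends holomorphically to all the above $\lambda'$ and to all $t\in\Omega$ with $\max_{j\le r}|u_j|<\pi$. It is $S_r$-invariant in $\lambda$ and in $t$. It has the form $Q_\lambda=\frac1{r!}\sum_w\Xi_w$, where $\Xi$ solves (2.1) with parameter $-\lambda$ and*
$$|\delta^1(t)|\,\|\Xi(t)\|\le C\,e^{\langle\rho^1,v\rangle}\,\|\Psi^0_{-\lambda}(t)\|,\tag{3.3}$$
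*with $C$ independent of $\lambda$ and $t$. If $\lambda=\ell+\rho$ with $\ell\in\mathbb Z^n$ and $\ell_1\ge\dots\ge\ell_r$, then $\delta^1\Xi$ is holomorphic and $2\pi i\mathbb Z^n$-periodic in all of $\Omega$.*

**Proof.** *a) Construction.* Let $\iota:\mathbb C^{S_r}\to\mathbb C^W$ be extension by zero. The terms of $Y$ indexed by $R^1$ vanish on its range, because $S_r$ preserves $R^1$. Put
$$B=\operatorname{diag}\langle\lambda-w\lambda,\xi\rangle+Y(\xi),$$
so that $B\iota=0$. The perturbation expansion of $e^{-sB}$ in powers of $Y$ stops at order $n^2$. With (3.1) this gives $\|e^{-sB}\|\le C(1+s)^{n^2}$ for $s\ge0$, uniformly in $\lambda$.

Solve by iteration the equation
$$M(t)=\iota-\int_0^\infty e^{-sB}\,V(t+s\xi,\xi)\,M(t+s\xi)\,ds.\tag{3.4}$$
If $a(v)\ge1$ on $R^1$, then $\|V(t+s\xi,\xi)\|\le Ce^{-s}$, and the $p$-th term of the iteration is bounded by $C^p/p!$. So $M$ is bounded there, uniformly in $\lambda$. The same argument works locally uniformly in $\Omega$. Thus $M$ is holomorphic in $(\lambda',t)$, and $M-\iota$ is a series without constant term in the $e^{-a(t)}$, $a\in R^1$.

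Put
$$\Xi=e^{-\langle\rho^1,t\rangle}M\,\Psi^0_{-\lambda}.$$
By (3.4), $U(s)=e^{s\langle\lambda+\rho,\xi\rangle}\Xi(t+s\xi)$ satisfies $U'=(B+V)U$. This is (2.1) in the direction $\xi$.

Let $X$ be the difference of the two sides of (2.1) in another direction $\zeta$. By integrability, $U_X(s)=e^{s\langle\lambda+\rho,\xi\rangle}X(t+s\xi)$ solves the same equation as $U$. The vector $e^{-\langle\rho^1,t\rangle}\iota\Psi^0_{-\lambda}$ solves (2.1) with the $R^1$-terms of $V$ removed, so $U_X(s)=O(e^{-s})$. Hence
$$U_X(s)=-\int_s^\infty e^{-(s'-s)B}\,V\,U_X(s')\,ds',$$
and iteration gives $U_X=0$. So $\Xi$ solves (2.1). The periodicity statement follows from (F4).

*b) Identification.* Let $\lambda'$ be generic. At infinity in the chamber, the system for $R^0$ has a regular singularity. By (2.3) its exponents are the $-w\lambda-\rho^0$, $w\in S_r$, and they are non-resonant.

Hence, for each $y\in S_r$, the function $\frac1{r!}\sum_w\Xi_w(yt)$ is a sum over $w\in S_r$ of $e^{-\langle w\lambda+\rho,t\rangle}$ times power series in the $e^{-a(t)}$. The constant terms are those of $F^0_{-\lambda}$, namely $c^0(-w\lambda)$. By (F1) this function is an eigenfunction of $L$. By (F3) it equals (3.2). Both invariances follow, and they persist for all $\lambda'$ by continuation.

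*c) The bound.* For $t\in\Omega$ and $a\in R^1$, $|\delta_a(t+s\xi)|$ is non-decreasing in $s$. By (2.2) and (3.1),
$$\tfrac d{ds}\log\big(|\delta^1|\,\|\Xi\|\big)(t+s\xi)\ge-\operatorname{Re}\langle\lambda,\xi\rangle .$$
Integrate over $[0,1]$. Since $M(t+\xi)$ is uniformly bounded and $\Psi^0_{-\lambda}(t+\xi)=e^{-\langle\lambda,\xi\rangle}\Psi^0_{-\lambda}(t)$, we obtain (3.3). ∎

### 3.2 The coefficients as integrals over a torus

Let $\mu>0$ and $0<c<\mu$. Let $\mathbb T$ be the torus $v=c\,\xi/\xi_1$, $u\in(\mathbb R/2\pi\mathbb Z)^n$. It lies in $\Omega$, and its $r$ head variables all have real part $c$.

**Proposition 3.** *Let $f$ be symmetric and holomorphic in $D_\mu^n$. Let $\lambda=(\lambda',\tau)=\ell+\rho$, with $\ell\in\mathbb Z^n$ and $\ell_1\ge\dots\ge\ell_r$. If $\ell$ is a partition, then*
$$\int_{\mathbb T}f\,Q_\lambda\,\delta^1|\delta^0|\,du\ \doteq\ a_\ell\Big/\prod_{i<j\le r}\gamma^*(\lambda_i-\lambda_j).\tag{3.5}$$
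*If $\ell_r<\ell_{r+1}$ (with $\ell_{n+1}=0$), the integral vanishes.*

**Proof.** On a product of closed filled ellipses, $f$ is a uniform limit of symmetric polynomials. So it suffices to take $f=P_\nu$.

Write $\delta$ for $\delta^1|\delta^0|$, which has the same logarithmic derivatives as before. For a trigonometric polynomial $\phi$, put
$$\phi_w(t)=\phi(-w^{-1}t),\qquad I(\phi)=\int_{\mathbb T}\delta\sum_w\Xi_w\phi_w\,du .$$
From (2.1) and the definition of $T_\zeta$ one gets
$$\delta\sum_w\Xi_w\,\big(T_\zeta\phi+\langle\lambda,\zeta\rangle\phi\big)_w=-\sum_w\partial_{w\zeta}\big(\delta\,\Xi_w\phi_w\big).$$
Indeed, the remaining terms are multiples of
$$(\partial_{w\zeta}\log\delta_a)(\Xi_{s_aw}\phi_w+\Xi_w\phi_{s_aw})\quad\text{and}\quad a(w\zeta)\,\varepsilon_a(w)\,(\Xi_{s_aw}\phi_w-\Xi_w\phi_{s_aw}),$$
and they change sign under $w\to s_aw$.

Since $k>0$, the functions $\delta\,\Xi_w\phi_w$ are continuous on $\mathbb T$ and have integrable gradients. Hence $I(T_\zeta\phi)=-\langle\lambda,\zeta\rangle I(\phi)$. By (F1), $I(P_\nu)\ne0$ forces $\lambda\in W(\nu+\rho)$. Both vectors are dominant, so $\nu=\ell$.

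For $\nu=\ell$, translate $\mathbb T$ by $s\xi$. This leaves $|\delta^0|$ unchanged, and by Cauchy's theorem it leaves the integral unchanged. As $s\to\infty$,
$$e^{-s\langle\ell,\xi\rangle}P_\ell(t+s\xi)\to J_\ell(t),\qquad e^{s\langle\ell,\xi\rangle}(\delta^1Q_\lambda)(t+s\xi)\to F^0_{-\ell-\rho^0}(t)=\frac{J_\ell(-t)}{J_\ell(0)}.$$
The first limit is $J_\ell$ because it is an $S_r$-invariant eigenfunction of $L^0$ with the required exponents and leading term. The integral is therefore a constant times $\|J_\ell\|^2/J_\ell(0)$, and (F5) applies. ∎

## 4. HARMONIC ANALYSIS IN THE CUT-DOMAIN

Until §4.4 we assume $\sigma\ge\max(0,\omega)$.

### 4.1 The theorem F.G., part I: interpolation and Laplace transformation

We use Carlson's theorem in the following form. Let a function be holomorphic for $\operatorname{Re}\lambda_j>\sigma$, and bounded on smaller tubes by $C(1+|\lambda|)^Ne^{\theta\sum|\operatorname{Im}\lambda_j|}$ with $\theta<\pi$. If it vanishes at $(\ell_j+\rho_j)_{j\le r}$ for all large integers $\ell_1\ge\dots\ge\ell_r$, it is zero. This follows by applying the one-variable theorem to $\lambda_1,\lambda_2,\dots$ in turn.

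Put
$$g_\tau(z)=\frac{4^{-z}\,\Gamma(2z+1)}{\Gamma(z-\rho_n+1)\Gamma(z-\omega)}\prod_{j>r}\gamma^*(z-\lambda_j).$$

**Theorem 1.** *Part (I) holds. Suppose moreover that (1.1) holds with $N=0$ and that $f$ has continuous boundary values from each side of the cuts. Then*
$$\tilde F_\emptyset(\lambda)\doteq\frac1{\prod_jg_\emptyset(\lambda_j)}\int_{v_1>\dots>v_n>\mu}\operatorname{Disc}f(v)\,Q_\lambda(v)\,\delta(v)\,dv .\tag{4.1}$$

**Proof.** Uniqueness follows from Carlson's theorem, and there is nothing to prove for $r=0$. Let $r\ge1$, $0<\epsilon<\min(1,\mu)$ and $c=\mu-\epsilon$.

*a) The cycles.* For $b\ge c$, let $\mathcal C_b$ be the polygonal path
$$b-i\pi\to b-i\epsilon\to c-i\epsilon\to c+i\epsilon\to b+i\epsilon\to b+i\pi .$$
It is a closed curve in $\mathbb C/2\pi i\mathbb Z$. Its limit $\mathcal C_\infty$ is a hairpin around $[\mu,\infty[$. For $t_1,\dots,t_r$ on the path, put
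$$\delta^0_{\mathcal C}(t)=\prod\big(-2i\sinh\tfrac{t_i-t_j}2\big)^{2k},$$
the product being over the pairs for which $t_i$ comes after $t_j$. Each base has non-negative real part, and we take principal powers. This function is continuous across $u_j=\pm\pi$, and it equals $|\delta^0|$ when $b=c$.

Consider
$$\frac1{(2\pi i)^n}\int f(\cosh t)\,Q_\lambda(t)\,\delta^1(t)\,\delta^0_{\mathcal C}(t)\,dt,\tag{4.2}$$
with the head variables on $\mathcal C_b$ and the others on their circles in $\mathbb T$. On this cycle $d_\mu\ge\epsilon$. Call the integral $A_\epsilon(\lambda')$ when $b=\infty$.

*b) Majorization.* Combine (1.1), (3.3), proposition 1 for $R^0$, and $|\delta^0_{\mathcal C}|\le Ce^{2\langle\rho^0,v^+\rangle}$. The $\rho$-terms cancel, since $-\rho+\rho^1-\rho^0+2\rho^0=0$. So for $b=\infty$ and any $s>\sigma$, the integrand is at most
$$C\epsilon^{-N}\exp\Big(s\sum v_j-\min_{w\in S_r}\langle w\operatorname{Re}\lambda,v\rangle+\epsilon\sum|\operatorname{Im}\lambda_j|\Big).\tag{4.3}$$
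The head variables satisfy $v_j\ge c$. Hence $A_\epsilon$ is holomorphic and symmetric, and for $\operatorname{Re}\lambda_j\ge s'>s$,
$$|A_\epsilon(\lambda')|\le C\epsilon^{-N}\exp\sum_{j\le r}\big(-(\mu-\epsilon)\operatorname{Re}\lambda_j+\epsilon|\operatorname{Im}\lambda_j|\big),\tag{4.4}$$
with $C$ independent of $\epsilon$.

*c) Values at lattice points.* Let $\lambda$ be as in proposition 3. The form in (4.2) is then periodic. It is holomorphic off the diagonals $t_i=t_j$ and tends to zero at them. Apply Stokes' theorem outside shrinking neighbourhoods of the diagonals: it shows that (4.2) is independent of $b<\infty$.

Each monomial of a trigonometric polynomial is a fixed linear combination of finitely many real translates of that polynomial. So by (F4), the bound (4.3) holds on all the cycles $\mathcal C_b$, with a constant depending on $\lambda$. We may therefore let $b\to\infty$. Thus $(2\pi)^nA_\epsilon(\lambda')$ is the integral of proposition 3.

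By Carlson's theorem, $A=A_\epsilon$ does not depend on $\epsilon$. Taking $\epsilon=\min(1,\mu)/(2+|\lambda'|)$ in (4.4) gives $A\in\tilde{\mathcal O}^{\,r}_{\mu,\sigma}$. By (3.5) and (F5),
$$A(\lambda')\doteq\hat f_\ell\prod_{j\le r}g_\tau(\lambda_j)$$
for all partitions with tail $\tau$.

*d) Division by $g_\tau$.* In $\operatorname{Re}z>\sigma$, the function $g_\tau$ is holomorphic. Its zeros there come only from $\gamma^*(z-\lambda_{r+1})$ if $r<n$, and only from $1/\Gamma(z-\rho_n+1)$ if $r=n$. In both cases they are the finitely many points $\rho_r+p>\sigma$ with $p\in\mathbb Z$, $p<\ell_{r+1}$, and they are simple.

By the last assertion of proposition 3 and Carlson's theorem, $A$ vanishes on each hyperplane $\lambda_r=\rho_r+p$. By symmetry the same holds in every variable. Hence $A/\prod_{j\le r} g_\tau(\lambda_j)$ is holomorphic. It satisfies (1.2), by Stirling's formula away from the zeros and by the maximum principle near them. A constant multiple of it is the required $\tilde F_\tau$.

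*e) The jump.* Let $r=n$ and $N=0$, and let $\epsilon\to0$, using (4.3) for dominated convergence. Order the variables so that $v_1>\dots>v_n$, and let $\varepsilon_j$ be the side of the cut on which $t_j$ lies.

The orientation contributes $\prod\varepsilon_j$. For $i<j$, the point $t_i$ comes after $t_j$ exactly when $\varepsilon_i=+1$. So this pair contributes the phase $e^{-i\pi k\varepsilon_i}$ to $\delta^0_{\mathcal C}$. These are the coefficients in (1.4), and therefore
$$A(\lambda)=\frac{n!}{(2\pi)^n}\int_{v_1>\dots>v_n>\mu}\operatorname{Disc}f\;Q_\lambda\,\delta\,dv .\tag{4.5}$$
This gives (4.1). ∎

On the sphere, step d) is what removes the condition $m>-1$ of [B,V]. The poles of the kernel at negative integer degrees are cancelled by zeros of the integral.

### 4.2 The theorem F.G., part II: reconstruction of the function

Let $\check F_\lambda$ be the function of (F2) with $\alpha$ and $\beta$ exchanged. The symmetry $x\to-x$ gives
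$$P_\ell(\cosh t)=P_\ell(-\mathbf 1)\,\check F_{\ell+\rho}(t-i\pi),$$
where $i\pi$ is subtracted from each coordinate. By (F5), for $\ell$ with tail $\tau$,
$$a_\ell P_\ell(-\mathbf 1)=(-1)^{\ell_1+\dots+\ell_r}\,\hat f_\ell\,h_\tau(\lambda')\prod_{i<j\le r}(\gamma\gamma^*)(\lambda_i-\lambda_j),\tag{4.6}$$
where, with a constant $C_\tau\neq0$,
$$h_\tau(\lambda')=C_\tau\prod_{i\le r}\Big[\frac{\lambda_i\,\Gamma(\lambda_i+\rho_n)}{\Gamma(\lambda_i-\rho_n+1)}\prod_{j>i}\gamma(\lambda_i+\lambda_j)\prod_{j>r}(\gamma\gamma^*)(\lambda_i-\lambda_j)\Big].$$
By Stirling's formula, $h_\tau\in\tilde{\mathcal O}^{\,r}_{0,\sigma}$.

**Lemma.** *Let $\phi$ be holomorphic in the polydisc of centre $t^0$ and radius $\epsilon\le1$, with $|\phi|\le K d_0^{-N}$. Then $|\phi(t^0)|\le C_NK\epsilon^{-nN}$.*

**Proof.** The function $\log|\phi|$ is plurisubharmonic, and the mean of $-\log d_0$ over the polydisc is at most $C-n\log\epsilon$. ∎

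**Theorem 2.** *Part (II) holds. One has $f=\sum_\tau f_\tau$, where, for $0<u_j<2\pi$ and $s>\sigma$ close to $\sigma$,*
$$f_\tau(\cosh t)=\frac1{r!}\int_{(s+i\mathbb R)^r}\tilde F_\tau(\lambda')\,h_\tau(\lambda')\,\check F_{(\lambda',\tau)}(t-i\pi)\prod_{\substack{i,j\le r\\ i\ne j}}\gamma(\lambda_i-\lambda_j)\prod_{j\le r}\frac{i\,d\lambda_j}{2\sin\pi(\lambda_j-\rho_r)}.\tag{4.7}$$

**Proof.** Define $\hat f_\ell$ by (1.3) and $a_\ell$ by (4.6). Let $f_\tau$ be the sum of the $a_\ell P_\ell$ over the partitions with tail $\tau$. Let $E=\{\cosh z:|\operatorname{Re}z|<\mu\}$.

*a) Convergence.* For $\max|v_j|\le c<\mu$, proposition 1 and (1.2) give
$$|a_\ell P_\ell|\le Cd_0^{-N_0}e^{-\eta|\ell|}$$
with some $\eta>0$. The lemma removes the factor $d_0^{-N_0}$ on smaller sets. So the series converges locally uniformly in $E^n$, and its sum has the prescribed coefficients.

*b) Continuation to $D_0^n$.* Choose $s$ so that $]\sigma,s]$ does not meet $\rho_r+\mathbb Z$. For $x\in(E\cap D_0)^n$, proposition 1 shows that $H=\tilde F_\tau h_\tau\check F$ satisfies the hypothesis of proposition A of the Appendix, with $b=\rho_r$.

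In the resulting sum, the terms with $\ell_r<\ell_{r+1}$ vanish because $h_\tau$ does. By (4.6) the other terms add up to $f_\tau$. This proves (4.7) in $(E\cap D_0)^n$.

For any $t$ with $0<u_j<2\pi$, proposition 1 bounds the integrand of (4.7) by
$$C(1+|\lambda'|)^N\,d_0^{-N_0}\,e^{-d_0\sum|\operatorname{Im}\lambda_j|}\exp\sum_j(s+\eta-\rho_j)v_j^+ .$$
The integral is therefore holomorphic in $t$. It is $W$-invariant in $t-i\pi$, so it defines a symmetric holomorphic function on $D_0^n$. Since $s+\eta$ may be taken arbitrarily close to $\sigma$, this function belongs to $\mathcal O_{0,\sigma}$.

*c) Continuation to $D_\mu^n$.* Fix $y_0\in\,]1,\cosh\mu[$. Take a thin open rectangle $\mathcal R$, with closure in $E$, whose vertical sides cross the real axis at $0$ and $y_0$. For $J\subset\{1,\dots,n\}$, apply to $f_\tau$, in each variable $x_j$ with $j\in J$, the operator
$$\phi\mapsto\frac{(x_j-y_0)^{-N}}{2\pi i}\oint_{\partial\mathcal R}\frac{(y-y_0)^N\phi(y)}{y-x_j}\,dy .$$
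For $N$ large the integrand is bounded, by b). The result is holomorphic in $\mathcal R^J\times D_0^{J^c}$.

By a), it equals $f_\tau$ when the other variables lie in $E$. Hence it equals $f_\tau$ on the connected set $(\mathcal R\cap D_0)^J\times D_0^{J^c}$. As $J$ and $y_0$ vary, these functions extend $f_\tau$ to $D_\mu^n$. They are compatible because $D_0^n$ is dense.

Finally, the lemma on polydiscs of radius $d_\mu(t)/2$ turns the bound of b) into (1.1). Uniqueness follows from the completeness of the $P_\ell$. ∎

### 4.3 The case $\mu=0$; convolution products

For $\mu=0$ a function of $\mathcal O_{0,\sigma}$ need not be integrable, so the statement has to change.

**Theorem 3.** *i) If $f\in\mathcal O_{0,\sigma}$ satisfies (1.1) with $N=0$, the conclusions of theorem 1 hold with $\mu=0$.*

*ii) For any family $\tilde F_\tau\in\tilde{\mathcal O}^{\,r}_{0,\sigma}$, the Abel sum $\lim_{\mu\to0}\sum e^{-\mu|\ell|}a_\ell P_\ell$ exists on $[-1,1[^n$. It extends by (4.7) to an element of $\mathcal O_{0,\sigma}$.*

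**Proof.** i) Apply theorem 1 to $f(x/\cosh\mu)$. Since $N=0$, (4.4) bounds the functions $A$ on each smaller tube, uniformly for $0<\mu\le1$. By Montel's theorem they have a limit along a sequence $\mu\to0$. The coefficients and the integrals (4.5) converge by dominated convergence. The zeros used in step d) persist in the limit.

ii) Multiply $\tilde F_\tau$ by $e^{-\mu\sum_{j\le n}(\lambda_j-\rho_j)}$, apply theorem 2, and let $\mu\to0$ in (4.7). The estimate in step b) of that proof remains valid at $\mu=0$. ∎

Define the convolution product by $[f_1*f_2]_\ell=[f_1]_\ell[f_2]_\ell$. On a symmetric space it is the composition of invariant kernels.

**Corollary.** *Suppose also that $n=1$ or $\sigma\ge k-1$. Then the theorem F.G. holds with $[f]_\ell$ in place of $\hat f_\ell$, and for $\mu_1,\mu_2>0$,*
$$\mathcal O_{\mu_1,\sigma}*\mathcal O_{\mu_2,\sigma}\subset\mathcal O_{\mu_1+\mu_2,\sigma}.$$

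**Proof.** For each tail, $\prod_{i<j}\gamma^*(\lambda_i+\lambda_j)$ and its inverse belong to $\tilde{\mathcal O}^{\,r}_{0,\sigma}$. This gives the first assertion. For the second, multiply the interpolating functions and apply (II). ∎

### 4.4 The sphere: an isomorphism without loss

Let $n=1$, $d\ge2$, $\alpha=\beta=\frac{d-3}2$, $\rho=\frac{d-2}2$ and $\mu>0$. Let $\mathcal H_m$ be the Hilbert space of functions $f$ holomorphic in $D_\mu$ such that $(x\pm i)^{-m-1/2}f$ lies in the Hardy space $H^2(\pm\operatorname{Im}x>0)$. The use of Hardy spaces follows [S,W], which treats $m=-\frac12$ and $\mu=0$ for power series and Legendre series.

**Theorem 4.** *Let $m>-\frac d2$, $m\notin\mathbb Z$, and $\sigma=m+\rho$. A sequence is the sequence $([f]_\ell)$ of some $f\in\mathcal H_m$ if and only if $[f]_\ell=\tilde F(\ell+\rho)$ for all degrees $\ell>m$, with*
$$(\lambda+1)^{\frac{d-2}2}e^{\mu\lambda}\tilde F(\lambda)\in H^2(\operatorname{Re}\lambda>\sigma).$$
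*The norm of $f$ is equivalent to this $H^2$-norm plus $\sum_{0\le\ell<m}|[f]_\ell|$.*

**Proof.** *a) From $f$ to its jump.* Let $j=\operatorname{Disc}f$, regarded as a function of $y=\cosh v$. Put
$$\mathcal J_m=L^2\big([\cosh\mu,\infty[,\,y^{-2m-1}dy\big),\qquad \mathsf Cj(x)=\frac1{2\pi}\int\frac{j(y)\,dy}{y-x}.$$
An element of $\mathcal H_m$ with zero jump is a polynomial of degree less than $m$. For $-1<m<0$, the weight $(1+|y|)^{-2m-1}$ is an $A_2$ weight, so the Hilbert transform is bounded for it [H,M,W]. Hence $\mathsf C:\mathcal J_m\to\mathcal H_m$ is an isomorphism in that range.

In general put $p=\lceil m\rceil$. If $p\ge0$, then $f$ is $x^p\mathsf C(y^{-p}j)$ plus an arbitrary polynomial of degree less than $p$, and $j\in\mathcal J_m$ is arbitrary. If $p<0$, then $f=\mathsf Cj$, and the polynomial $x^{-p}\mathsf Cj-\mathsf C(y^{-p}j)$ must vanish. So in that case $j$ ranges over the elements of $\mathcal J_m$ with
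$$\int y^qj(y)\,dy=0\qquad(0\le q<-p).\tag{4.8}$$

*b) From the jump to $A$.* For degrees $\ell>m$ we have $a_\ell\doteq A(\ell+\rho)$, with $A$ given by (4.5). For $j\in C_c^\infty$ this follows from theorem 1, or directly from Cauchy's formula if $d=2$. The general case follows by density.

The function $\delta^{1/2}Q_\lambda$ is the Jost solution for the potential $\rho(\rho-1)/\sinh^2v$, which is $O(e^{-2v})$ on $[\mu,\infty[$. By [Ma, lemma 3.1.1],
$$\delta^{1/2}Q_\lambda(v)=e^{-\lambda v}+\int_v^\infty K(v,s)e^{-\lambda s}ds,\qquad |K(v,s)|\le Ce^{-v-s}.$$
This continues $Q_\lambda$ to $\operatorname{Re}\lambda>-1$. It also shows that $2\pi A$ is the ordinary Laplace transform of $(1+\mathsf K)(\delta^{1/2}j)$, where $\mathsf K\phi(s)=\int_\mu^sK(v,s)\phi(v)\,dv$.

Since $\sigma>-1$, $\mathsf K$ is a Hilbert–Schmidt Volterra operator on $L^2([\mu,\infty[,e^{-2\sigma v}dv)$. So $1+\mathsf K$ is invertible. By the Paley–Wiener theorem, $j\mapsto e^{\mu\lambda}A$ is an isomorphism of $\mathcal J_m$ onto $H^2(\operatorname{Re}\lambda>\sigma)$.

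*c) From $A$ to $\tilde F$.* Here $g_\emptyset\doteq\Gamma(\lambda+1)/\Gamma(\lambda-\rho+1)$, which behaves like $\lambda^\rho$ at infinity. Its zeros in $\operatorname{Re}\lambda\ge\sigma$ are simple, and are the interior points $\rho-1-q$ with $0\le q<-p$. The classical formula
$$\frac{Q_\lambda\,\delta}{2\sinh v}=(2y)^{\rho-1-\lambda}\,{}_2F_1\Big(\tfrac{\lambda-\rho+1}2,\tfrac{\lambda-\rho+2}2;\lambda+1;y^{-2}\Big)$$
gives a polynomial of degree exactly $q$ at $\lambda=\rho-1-q$. So (4.8) says precisely that $A$ vanishes at the zeros of $g_\emptyset$.

Multiplication by $(\lambda+1)^\rho/g_\emptyset$ maps the corresponding subspace of $H^2$ isomorphically onto $H^2$. Finally, the polynomial part of $f$ adjusts freely the coefficients with $\ell<m$. ∎

### 4.5 An ordered space for which there is no such theorem

The compact form of the ordered space $SL(4,\mathbb C)/SU(2,2)$ is the group $SU(4)$. Its invariant functions are the series $\sum a_\ell\chi_\ell$ of characters. The Laplace transforms are defined in tubes over translates of the cone
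$$\mathsf V=\{\lambda\in\mathbb R^4/\mathbb R(1,1,1,1):\ \min(\lambda_1,\lambda_2)\ge\max(\lambda_3,\lambda_4)\}.$$
Up to normalizing factors, the spherical functions are [Fa,H,O]
$$a(\lambda)=\sum_{w\in S_2\times S_2}\operatorname{sgn}(w)\,e^{-\langle w\lambda,v\rangle}.$$
Fix $v_1>v_2>0>v_3>v_4$ with $\sum v_j=0$. Then $a$ is entire, and it decreases exponentially with $\operatorname{Re}\lambda$ in the tube over $\mathsf V$. Put $f=\sum a(\ell+\rho)\chi_\ell$, where $\rho$ now refers to $SU(4)$.

**Theorem 5.** *The function $f$ is rational on $SL(4,\mathbb C)$. There is a rational central function $h$ whose polar set is contained in that of $f$, and whose coefficients have no holomorphic interpolation of polynomial growth in the tube over any translate of $\mathsf V$.*

So a cut-domain which admits $f$ also admits $h$. Holomorphy with moderate growth in such a domain therefore cannot characterize the interpolation property.

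**Proof.** By Weyl's formula, $f$ times the Weyl denominator is the antisymmetrization of $\sum e^{-\langle\lambda,v\rangle}x^\lambda$, summed over the weights in $\mathsf V$. The edges of $\mathsf V$ are spanned by $\nu=e_1,e_2,-e_3,-e_4$. So this sum is rational, with denominator $\prod_\nu(1-e^{-\langle\nu,v\rangle}x^\nu)$.

Hence $f(g)$ is a polynomial in the fundamental characters divided by four factors $\det(1-qg^{\pm1})$ with $0<q<1$. Each factor is affine in the fundamental characters, hence irreducible. All the coefficients of $f$ are non-zero, so $f$ is not a polynomial and one of these factors is a true pole. Let $h$ be the inverse square of that factor.

By the symmetry $g\to g^{-1}$, which preserves $\mathsf V$, we may assume the sign is $+$. Cauchy's identity then gives
$$h=\det(1-qg)^{-2}=\sum_{\ell_3=\ell_4=0}(\ell_1-\ell_2+1)\,q^{\ell_1+\ell_2}\chi_\ell .$$
An interpolation would vanish at all dominant weights with $\ell_3>\ell_4$ and $\ell_2-\ell_3$ large. By Carlson's theorem in the variables $\ell_i-\ell_{i+1}$, it would be zero. But the coefficient at $(p,p,0,0)$ is $q^{2p}\ne0$ for every $p$. ∎

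## APPENDIX: A MULTIPLE SOMMERFELD–WATSON FORMULA

Residue computations of this kind occur in [D,G,R], [O,P-2] and [H,O,S]. We prove the version used in §4.2.

**Proposition A.** *Let $b,s\in\mathbb R$ with $s\notin b+\mathbb Z$. Let $H$ be symmetric and holomorphic near $\{\operatorname{Re}\lambda_j\ge s\}\subset\mathbb C^r$, and suppose that for some $\eta>0$*
$$|H(\lambda)|\le C\exp\sum_j\big(-\eta\operatorname{Re}\lambda_j+(\pi-\eta)|\operatorname{Im}\lambda_j|\big).$$
*Then*
$$\frac1{r!}\int_{(s+i\mathbb R)^r}H\prod_{i\ne j}\gamma(\lambda_i-\lambda_j)\prod_j\frac{i\,d\lambda_j}{2\sin\pi(\lambda_j-b)}=\sum(-1)^{\ell_1+\dots+\ell_r}H(\lambda)\prod_{i<j}(\gamma\gamma^*)(\lambda_i-\lambda_j).$$
*The sum is over the integers $\ell_1\ge\dots\ge\ell_r>s-b$, with $\lambda_j=b+\ell_j+(r-j)k$.*

**Proof.** We use induction on $r$, the case $r=0$ being trivial. Call the left side $S(s)$.

The function $\gamma(z)\gamma(-z)$ is holomorphic and polynomially bounded for $|\operatorname{Re}z|\le k/2$, and it vanishes at $0$. Moving the lines in small steps shows that $S$ is constant between consecutive points of $b+\mathbb Z$. It tends to $0$ at $+\infty$. Hence
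$$S(s)=\sum_{p>s-b}\big[S(b+p-\theta)-S(b+p+\theta)\big],$$
where we choose $0<4\theta<\min(1,k)$ with $\theta\notin k+\mathbb Z$.

In each bracket, move the $r$ lines across $b+p$ one at a time. After one residue has been taken, the other variables have no pole at $b+p$, because of the zero of $\gamma(z)\gamma(-z)$. So we obtain $r$ equal residue terms.

With $z=\lambda_j-b-p$, the reflection formula gives
$$\frac{\gamma(z)\gamma(-z)}{\sin\pi(\lambda_j-b)}=\frac{(\gamma\gamma^*)(z)}{\sin\pi(\lambda_j-b-k)}.$$
The bracket is therefore $(-1)^p$ times the integral of the proposition in $r-1$ variables. In it, $b$ is replaced by $b+k$, $s$ by $b+p+\theta$, and $H$ by
$$H(\lambda_1,\dots,\lambda_{r-1},b+p)\prod_{j<r}(\gamma\gamma^*)(\lambda_j-b-p).$$

The induction hypothesis gives a sum over $\ell_1\ge\dots\ge\ell_{r-1}>p+\theta-k$. The terms with $\ell_{r-1}<p$ vanish, since then $\gamma^*(k+\ell_{r-1}-p)=0$. Putting $\ell_r=p$ completes the proof. ∎
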